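\documentclass{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\G{\mathbf G}
\def\K{\mathbf K}
\def\kk{\mathbf k}
\def\U{\mathrm U}
\def\B{\mathrm B}
\def\LL{\mathcal L}
\def\V{\mathcal V}
\def\BB{\mathcal B}
\def\FF{\mathfrak F}
\def\F{{}_2F_1}
\def\ov{\overline}
\def\kvadrat{\hfill$\boxtimes$\par\smallskip}
\numberwithin{equation}{section}
\newcommand{\punkt}[1]{\par\medskip{\bf #1}}
\newcommand{\fact}[1]{\par\smallskip{\sc #1}}

\begin{document}

\begin{center}
{\Large\bf Matrix balls, Berezin transforms,\\[3pt]
and an elementary solution of the \O rsted problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

This note concerns two models of one unitary representation of
$\G=\U(p,q)$. The first is $L^2(\G/\K)$, where $\K=\U(p)\times\U(q)$.
The second is the Hilbert space $\V_\alpha$ defined by the Berezin kernel
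with parameter $\alpha>(p+q-1)/2$.

The question of an explicit unitary equivalence between them originates in
the work of \'Olafsson and \O rsted \cite{OO}. Neretin answered it in the
main theorem of \cite{Ner} (Theorem 11.1 and Corollary 11.2): there is such
an equivalence whose integral kernel is a determinant of special functions
of one variable. His proof, the only one we know, rests on harmonic analysis
on a symmetric space of rank $p$. It uses the decomposition of $L^2(\G/\K)$
into spherical representations, the Gindikin--Karpelevich measure, and the
Berezin--Karpelevich formula for spherical functions. The last formula was
announced in \cite{BK}; its proofs in \cite{Hoo}, \cite{Shi} go through
Harish-Chandra's series expansion.

We prove the same theorem, for all $p,q$ and all $\alpha>(p+q-1)/2$, without
any of these results. The argument has three steps.

1) The average of a Berezin kernel over $\K$ is a determinant. Hence, on
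$\K$-invariant functions, convolution with this kernel is the $p$-th exterior
power of an operator on the half-line, and it is easily diagonalized.

2) The resulting eigenvalues separate points as $\alpha$ varies. By the
Stone--Weierstrass theorem, the same transform diagonalizes {\it all}
convolutions. This observation replaces the theory of spherical functions.

3) The transform of the Berezin kernel is the squared modulus of the
transform of Neretin's determinant.

The only spectral result we quote is Weyl's theorem of 1910 on the
hypergeometric transform in one variable. Everything else we use is textbook
material, mainly on Schur functions and on $\F$. The proof also gives the
constant left unspecified in \cite{Ner}.

\begin{center}{\large\bf Contents}\end{center}

{\sc
\noindent 1. Preliminaries and statement of the theorem

\noindent 2. Radial part of the Berezin kernel

\noindent 3. Diagonalization of convolutions

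\noindent 4. \O rsted problem. Proof of the theorem
}

\section{Preliminaries and statement of the theorem}

Let $1\le p\le q$. All determinants $\det\{\cdot\}$ have size $p\times p$,
and $(t)_m$ is the Pochhammer symbol. Put
$$n=q-p,\qquad r=\frac{n+1}2,\qquad h=\frac{p+q-1}2,\qquad
\varkappa=\prod_{j=0}^{p-1}j!\,(n+j)!,$$
$$\Gamma_p(\alpha)=\prod_{j=0}^{p-1}\Gamma(\alpha-j),\qquad
\Delta(x)=\prod_{k<l}(x_k-x_l)=\det\{x_k^{p-j}\}.$$
We write $d\omega$ for the measure $x^ndx$ on $\R_+$ and also for its
$p$-th power.

\punkt{1.1. Matrix ball.}
Let $\B_{p,q}=\G/\K$ be the set of complex $p\times q$ matrices with
$zz^*<1$. An element
$g=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\G$ acts on it
by $z^{[g]}=(a+zc)^{-1}(b+zd)$, and $\K$ is the stabilizer of $0$. The
relations defining $\U(p,q)$ give
\begin{equation}\label{basic}
1-z^{[g]}(u^{[g]})^*=(a+zc)^{-1}(1-zu^*)\bigl((a+uc)^*\bigr)^{-1}.
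\end{equation}

We call a $\K$-invariant function {\it radial} and regard it as a symmetric
function of the eigenvalues $x_1,\dots,x_p$ of $(1-zz^*)^{-1}zz^*$. The
eigenvalues of $zz^*$ are $X_k=x_k/(1+x_k)$. The image of the Lebesgue
measure $dz$ under $z\mapsto X$ is proportional to
$\Delta(X)^2\prod X_k^n\,dX_k$, see \cite{Hua}. So the invariant measure
$d\mu=\mathrm{const}\cdot\det(1-zz^*)^{-p-q}dz$ can be normalized by
\begin{equation}\label{mu}
\int f\,d\mu=\frac1{p!\,\varkappa}\int_{\R_+^p}f(x)\Delta(x)^2\,d\omega(x)
\qquad\text{for radial }f.
\end{equation}
Let $L^2=L^2(\B_{p,q},\mu)$, and let $L^2_\K$ be its subspace of radial
functions.

The {\it translate} of a radial function $f$ to a point $u$ is
$f_u(z):=f(z^{[g]})$, where $g$ is any element with $u^{[g]}=0$. Explicitly,
$f_u(z)$ is the value of $f$ at the eigenvalues of
$$Q(z,u)=(1-zz^*)^{-1}(z-u)(1-u^*u)^{-1}(z-u)^*,$$
and we write $f_u(z)=f(Q(z,u))$. Indeed, $b=-ud$, so the relation
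$d^*d-b^*b=1$ gives $dd^*=(1-u^*u)^{-1}$. With $M=a+zc$ we have
$w:=z^{[g]}=M^{-1}(z-u)d$, and \eqref{basic} yields
$(1-ww^*)^{-1}ww^*=M^*Q(z,u)(M^*)^{-1}$.

\punkt{1.2. Berezin kernels.}
By \eqref{basic}, the kernel
$$\LL_\alpha(z,u)=
\frac{\det(1-zz^*)^\alpha\det(1-uu^*)^\alpha}{|\det(1-zu^*)|^{2\alpha}}$$
is $\G$-invariant. Thus $\LL_\alpha(\cdot,u)$ is the translate to $u$ of
$$\Xi_\alpha(z)=\det(1-zz^*)^\alpha=\prod\nolimits_k(1+x_k)^{-\alpha}.$$
When $\LL_\alpha$ is positive definite, $\V_\alpha$ denotes the Hilbert space
of functions with this reproducing kernel. That is, the functions
$\LL_\alpha(\cdot,u)$ span a dense subspace, and
$\langle F,\LL_\alpha(\cdot,u)\rangle=F(u)$ for $F\in\V_\alpha$.
The group $\G$ acts unitarily in $L^2$ and in $\V_\alpha$ by
$f(z)\mapsto f(z^{[g]})$.

\punkt{1.3. The theorem.}
For $\theta>0$ and $j=0,1,\dots$, consider the $\Lambda$-functions of
\cite{Ner2}, normalized as in \cite{Ner}:
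\begin{multline*}
\Lambda^\theta_{r,r+j}(x)=\frac1{\Gamma(2r+j)}\int_0^\infty
\Gamma(\theta+is)
\Bigl|\frac{\Gamma(r+is)\Gamma(r+j+is)}{\Gamma(2is)}\Bigr|^2\times\\
\times\F(r+is,r-is;2r+j;-x)\,ds.
\end{multline*}

\fact{Theorem 1.1.} (Neretin \cite{Ner})
{\it Let $\alpha>h$. Define a radial function, almost everywhere, by
\begin{equation}\label{F}
\FF(x)=\frac1{(2\pi)^p\,\Gamma_p(\alpha)\,\Delta(x)}
\det\Bigl\{x_k^{1-2r}\frac{d^{j-1}}{dx_k^{j-1}}\,
x_k^{2r+j-2}\Lambda^{\alpha-h}_{r,r+j-1}(x_k)\Bigr\}.
\end{equation}

{\rm a)} We have $\FF\in L^2$, and
$\langle\FF_z,\FF_u\rangle=\LL_\alpha(z,u)$ for all $z,u\in\B_{p,q}$.
In particular, $\LL_\alpha$ is positive definite.

{\rm b)} The formula
$$J_\alpha f(u)=\int_{\B_{p,q}}f(z)\,\ov{\FF(Q(z,u))}\,d\mu(z)$$
defines a unitary $\G$-intertwining operator from $L^2$ onto $\V_\alpha$.

Both statements also hold with $\ov\FF$ in place of $\FF$.}

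\fact{Remark.} In the arXiv text of \cite{Ner}, Theorem 11.1, the denominator
$\Delta(x)$ is missing. This is a misprint: it is present in the function
(6.13) that is integrated there. \hfill$\square$

\section{Radial part of the Berezin kernel}

\punkt{2.1. Average over $\K$.}
For $\beta>0$ define a positive symmetric kernel on $\R_+$ by
$$R_\beta(x,y)=\sum_{m\ge0}
\frac{w_m\,(xy)^m}{\bigl((1+x)(1+y)\bigr)^{m+\beta}},
\qquad w_m=\frac{\Gamma(\beta+m)^2}{m!\,(m+n)!}.$$
Invariant measures on compact groups and spheres have total mass $1$.

\fact{Lemma 2.1.} {\it Let $\beta=\alpha-p+1>0$, and let $z,u\in\B_{p,q}$
have radial coordinates $x,y$. Then}
$$\Delta(x)\Delta(y)\int_\K\LL_\alpha(z^{[\kk]},u)\,d\kk=
\frac{\varkappa}{\Gamma_p(\alpha)^2}\det\{R_\beta(x_k,y_l)\}.$$

\fact{Proof.} Let $\lambda$ range over partitions with at most $p$ parts,
and let $S_\lambda(A)$ be the Schur function of the eigenvalues of $A$.
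Recall that $S_\lambda(AB)=S_\lambda(BA)$, also for rectangular $A,B$.
The hook-content formula and the Cauchy identity (\cite{Mac}, I.3, Example 4,
and I.(4.3)) say that
$$S_\lambda(1_N)=D_\lambda(N):=\frac1{\eta_\lambda}
\prod_{j=1}^p(N-j+1)_{\lambda_j},\qquad
\det(1-A)^{-N}=\sum_\lambda D_\lambda(N)S_\lambda(A).$$
Here $\eta_\lambda$ is the product of the hook lengths, and $A$ is a
$p\times p$ matrix with $\|A\|<1$. Each homogeneous component of the second
identity is polynomial in $N$, so we may put $N=\alpha$. Grouped by degree,
the series is a Taylor series and converges uniformly on compact sets.

For $N\times N$ matrices $A,B$, $N\ge p$, Schur's orthogonality relations give
\begin{gather*}
\int_{\U(N)}S_\lambda(\kk A)\ov{S_{\lambda'}(\kk A)}\,d\kk
=\delta_{\lambda\lambda'}\frac{S_\lambda(AA^*)}{D_\lambda(N)},\\
\int_{\U(N)}S_\lambda(\kk A\kk^*B)\,d\kk
=\frac{S_\lambda(A)S_\lambda(B)}{D_\lambda(N)}.
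\end{gather*}
Apply the first relation to $\kk_2\in\U(q)$ with $A=u^*\kk_1z$, and then the
second to $\kk_1\in\U(p)$. We get
$$\iint|\det(1-\kk_1z\kk_2u^*)|^{-2\alpha}d\kk_1\,d\kk_2=
\sum_\lambda\frac{D_\lambda(\alpha)^2}{D_\lambda(p)D_\lambda(q)}
S_\lambda(zz^*)S_\lambda(uu^*).$$
The hook lengths cancel. With $m_j=\lambda_j+p-j$, the coefficient equals
$$\prod\nolimits_j w_{m_j}/w_{p-j}
=\varkappa\,\Gamma_p(\alpha)^{-2}\prod\nolimits_jw_{m_j}.$$
Since $S_\lambda(zz^*)=\det\{X_k^{m_j}\}/\Delta(X)$, the Cauchy--Binet formula
turns the sum into
$$\frac{\varkappa}{\Gamma_p(\alpha)^2}\cdot
\frac{\det\{\sum_mw_mX_k^mY_l^m\}}{\Delta(X)\Delta(Y)},
\qquad Y_l=\frac{y_l}{1+y_l}.$$
Multiply by $\Xi_\alpha(z)\Xi_\alpha(u)$ and use
$\Delta(X)=\Delta(x)\prod(1+x_k)^{1-p}$. \kvadrat

\punkt{2.2. Eigenfunctions of $R_\beta$.}
For $s\ge0$ consider the real function
$$\varphi_s(x)=\frac1{n!}\,\F(r+is,r-is;2r;-x).$$
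In this subsection we work in the ordinary ball
$\B_{1,n+1}\subset\C^{n+1}$. There $x=|z|^2/(1-|z|^2)$, and the radial part of
$\mu$ is $\omega/n!$. For a unit vector $v$ put
$$P_v(z)=\Bigl(\frac{1-|z|^2}{|1-zv^*|^2}\Bigr)^\sigma,\qquad\sigma=r+is.$$
Expand $(1-zv^*)^{-\sigma}$ and $(1-vz^*)^{-\sigma}$ in binomial series and use
$\int|zv^*|^{2m}dv=|z|^{2m}m!\,n!/(m+n)!$. This gives
\begin{equation}\label{poisson}
\frac1{n!}\int P_v(z)\,dv=
\sum_{m\ge0}\frac{(\sigma)_m^2}{m!\,(m+n)!}\,\frac{x^m}{(1+x)^{m+\sigma}}
=\varphi_s(x),
\end{equation}
the last equality being Pfaff's transformation. The integral shows that
$|\varphi_s|\le\varphi_0$. Euler's integral for $\F(r,r;2r;-x)$ shows that
$\varphi_0\le1$.

\fact{Lemma 2.2.} {\it For $\beta>r$ the following integrals converge
absolutely, and}
\begin{align}
\int_0^\infty(1+x)^{-\beta}\varphi_s(x)\,d\omega(x)
&=|\Gamma(\beta-r+is)|^2/\Gamma(\beta)^2,\label{power}\\
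\int_0^\infty R_\beta(x,y)\varphi_s(x)\,d\omega(x)
&=|\Gamma(\beta-r+is)|^2\varphi_s(y).\label{eigen}
\end{align}

\fact{Proof.} Insert the series \eqref{poisson} into \eqref{power}. The
integral of the modulus of the $m$-th term is $O(m^{r-\beta-1})$, so we may
integrate termwise. The beta integral and Gauss's summation formula give
$$\frac{\Gamma(\beta+\sigma-2r)}{\Gamma(\beta+\sigma)}\,
\F(\sigma,\sigma;\beta+\sigma;1)=
\frac{\Gamma(\beta+\sigma-2r)\Gamma(\beta-\sigma)}{\Gamma(\beta)^2}.$$
This is \eqref{power}. Call this number $\tau$. By \eqref{poisson} and
rotation invariance, $\int\Xi_\beta P_v\,d\mu=\tau$ for every $v$.

Let $u=0^{[g]}$ and $v'=v^{[g]}$. By \eqref{basic}, the ratio
$P_{v'}(z^{[g]})/P_v(z)$ does not depend on $z$, so it equals $P_{v'}(u)$.
Therefore, for every unit vector $v'$,
$$\int\LL_\beta(z,u)P_{v'}(z)\,d\mu(z)=
\int\Xi_\beta(z)P_{v'}(z^{[g]})\,d\mu(z)=\tau P_{v'}(u).$$
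Averaging over $v'$ replaces $P_{v'}$ by $\varphi_s$ on both sides. After that
we may replace $\LL_\beta$ by its $\K$-average, which is
$n!\,\Gamma(\beta)^{-2}R_\beta$ by Lemma 2.1 with $p=1$. This gives
\eqref{eigen}. For $s=0$ all integrands are positive, and they majorize the
integrands for other $s$. This justifies the use of Fubini's theorem.
\kvadrat

{\small
\punkt{2.3. Comments.}
1) The identity in Lemma 2.1 is Theorem 10.2 of \cite{Ner} (read
$\alpha-p+1$ for $\alpha-p$ there). Neretin obtains it from an orthogonal basis
of the radial part of $\V_\alpha$ and does not use it for the \O rsted
problem. The summation by Cauchy--Binet is Hua's \cite{Hua}; see also
\cite{GR}. Evaluating unitary integrals by character expansion is a standard
method, see for example \cite{Orl}, \cite{SW}.

2) Lemma 2.2 is the known eigenvalue formula for the Berezin transform in rank
one, cf.\ \cite{Ber}, \cite{vDH}. The argument with powers of the Poisson
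kernel is classical.\par}

\section{Diagonalization of convolutions}

\punkt{3.1. Weyl's theorem.} Put
$$Hf(s)=\int_0^\infty f(x)\varphi_s(x)\,d\omega(x),\qquad
d\nu(s)=\frac1{2\pi}\,\frac{|\Gamma(r+is)|^4}{|\Gamma(2is)|^2}\,ds.$$

\fact{Theorem 3.1.} (Weyl \cite{Wey}; see \cite{Koo}, \S2)
{\it The map $H$ extends from compactly supported functions to a unitary
operator from $L^2(\R_+,\omega)$ onto $L^2(\R_+,\nu)$.}

\smallskip

In the notation of \cite{Koo}, this is the Plancherel theorem for the Jacobi
transform of order $(n,0)$, with $x=\sinh^2t$ and $\lambda=2s$.

Recall that $|\varphi_s|\le\varphi_0\le1$. By truncation, the integral formula
for $Hf$ holds for all $f\in L^2(\omega)$ with $f\varphi_0\in L^1(\omega)$,
and similarly for $H^{\otimes p}$. Also,
$H^{-1}F=H^*F=\int F(s)\varphi_s\,d\nu(s)$ for $F\in L^1(\nu)\cap L^2(\nu)$.

\punkt{3.2. Transform of radial functions.}
Let $\Sigma=\{s_1\ge\dots\ge s_p\ge0\}$ and $W(s)=\det\{s_k^{2(j-1)}\}$.
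By \eqref{mu}, multiplication by $\Delta$ identifies $L^2_\K$ with the
antisymmetric part of $L^2(\omega)^{\otimes p}$. Since $H^{\otimes p}$ commutes
with permutations,
$$f\mapsto\widehat f:=H^{\otimes p}(\Delta f)/W$$
is a unitary operator from $L^2_\K$ onto
$L^2(\Sigma):=L^2(\Sigma,\varkappa^{-1}W^2\nu^{\otimes p})$.

Clearly $H^{\otimes p}\det\{f_j(x_k)\}=\det\{Hf_j(s_k)\}$. Column operations
now give the following rule.

\fact{Lemma 3.2.} {\it Let $f_1,\dots,f_p\in L^2(\omega)$. Suppose that
$Hf_j(s)=\gamma(s)\pi_j(s^2)$, where $\pi_j$ is a monic polynomial of degree
$j-1$. Then $f=\det\{f_j(x_k)\}/\Delta(x)$ belongs to $L^2_\K$, and
$\widehat f(s)=\prod_k\gamma(s_k)$.} \kvadrat

Let $\alpha>h$ and $\beta=\alpha-p+1$, so that $\beta-r=\alpha-h>0$. Since
$\Delta(x)=\det\{(1+x_k)^{p-j}\}$, we have
$\Delta\,\Xi_\alpha=\det\{(1+x_k)^{-\beta-j+1}\}$. The function
$(1+x)^{-\beta-j+1}$ lies in $L^2(\omega)$, and by \eqref{power} its image
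under $H$ is
$$\Gamma(\beta+j-1)^{-2}\,|\Gamma(\alpha-h+is)|^2\,
|(\alpha-h+is)_{j-1}|^2.$$
So Lemma 3.2 gives $\Xi_\alpha\in L^2_\K$ and
\begin{equation}\label{Xi}
\widehat\Xi_\alpha(s)=\Gamma_p(\alpha)^{-2}
\prod_{k=1}^p|\Gamma(\alpha-h+is_k)|^2\qquad\text{for all }\alpha>h.
\end{equation}

\punkt{3.3. Berezin transforms.}
For $\alpha\ge p+q$ put
$$\BB_\alpha f(u)=\int\LL_\alpha(z,u)f(z)\,d\mu(z).$$
The kernel is positive, symmetric and invariant, and
$\int\LL_\alpha(z,u)\,d\mu(z)=\int\Xi_\alpha\,d\mu<\infty$. Hence $\BB_\alpha$
is a bounded self-adjoint operator in $L^2$ commuting with $\G$.

\fact{Lemma 3.3.} {\it For $f\in L^2_\K$ we have
$\widehat{\BB_\alpha f}=\widehat\Xi_\alpha\widehat f$.}

\fact{Proof.} We may assume that $f$ is continuous and compactly supported.
Replace the kernel by its $\K$-average and apply \eqref{mu} and Lemma 2.1.
Since $\Delta f$ is antisymmetric, the $p!$ terms of the determinant contribute
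equally. Thus
$$\Delta(y)\,\BB_\alpha f(y)=\Gamma_p(\alpha)^{-2}\int_{\R_+^p}
\prod_{k=1}^pR_\beta(x_k,y_k)\,\Delta(x)f(x)\,d\omega(x).$$
Integrate this against $\prod\varphi_{s_k}(y_k)\,d\omega(y)$, using
\eqref{eigen}, and compare with \eqref{Xi}. The double integral converges
absolutely by \eqref{eigen} with $s=0$. \kvadrat

\punkt{3.4. Arbitrary convolutions.}
For $f,\psi\in L^2_\K$ put
$$[f,\psi](u)=\langle f,\psi_u\rangle.$$
This is a continuous radial function, bounded by $\|f\|\,\|\psi\|$.

\fact{Proposition 3.4.} {\it Let $f,\psi\in L^2_\K$, and let $\widehat f$ be
bounded. Then $[f,\psi]$ belongs to $L^2_\K$, and its transform is
$\widehat f\,\ov{\widehat\psi}$.}

\fact{Proof.} Fix $f$, and let $\mathcal M\subset L^2_\K$ be the subspace of
all $\psi$ for which the statement holds. It is closed. Indeed, if
$\psi_j\to\psi$ in $L^2$, then $[f,\psi_j]\to[f,\psi]$ uniformly, and
$\widehat f\,\ov{\widehat\psi_j}\to\widehat f\,\ov{\widehat\psi}$ in
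$L^2(\Sigma)$.

Let $\psi=\BB_{\alpha_1}\cdots\BB_{\alpha_l}\Xi_{p+q}$. The operators
$\BB_\alpha$ are self-adjoint and commute with translations, so
$$[f,\psi]=[\BB_{\alpha_l}\cdots\BB_{\alpha_1}f,\,\Xi_{p+q}]
=\BB_{p+q}\BB_{\alpha_l}\cdots\BB_{\alpha_1}f.$$
By Lemma 3.3, $\psi\in\mathcal M$. Hence the transform of $\mathcal M$ contains
$\mathcal A\cdot\widehat\Xi_{p+q}$, where $\mathcal A$ is the algebra generated
by the functions $\widehat\Xi_\alpha$, $\alpha\ge p+q$.

By \eqref{Xi}, these functions are continuous, positive, and vanish at
infinity. They separate the points of $\Sigma$, because
$$\frac{\widehat\Xi_{\alpha+1}(s)}{\widehat\Xi_\alpha(s)}
=\prod_{k=1}^p\frac{(\alpha-h)^2+s_k^2}{(\alpha-k+1)^2},$$
and these ratios determine the polynomial $\prod_k(t+s_k^2)$. By the
Stone--Weierstrass theorem, $\mathcal A$ is uniformly dense in $C_0(\Sigma)$.
Since $\widehat\Xi_{p+q}$ is positive and square integrable, the
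$L^2$-closure of $\mathcal A\cdot\widehat\Xi_{p+q}$ contains all continuous
compactly supported functions. So $\mathcal M=L^2_\K$. \kvadrat

{\small
\punkt{3.5. Comments.}
1) By the Berezin--Karpelevich formula, $\widehat f$ is the spherical transform
of $f$. Its unitarity is deduced from Weyl's theorem in \cite{Ner}, 6.14, as
it is in 3.2. The difficulty lies in showing that the transform defined by
this determinant respects convolution. Proposition 3.4 does this directly.

2) Formula \eqref{Xi} is due to Berezin \cite{Ber}, with a proof in \cite{UU}.
Our computation shortens that of \cite{Ner}, Theorem 6.13, which passes through
continuous dual Hahn polynomials. The ratio
$\widehat\Xi_{\alpha+1}/\widehat\Xi_\alpha$ is the symbol of a known
differential operator shifting the parameter of the Berezin transform, see
\cite{DDO}.\par}

\section{\O rsted problem. Proof of the theorem}

\punkt{4.1. Transform of the $\Lambda$-determinant.}
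Let $\theta=\alpha-h>0$. Termwise integration near $x=0$, and analyticity,
show that
$$\frac{x^{n+j}}{\Gamma(2r+j)}\,\F(r+is,r-is;2r+j;-x)$$
is the $j$-fold integral from $0$ of $x^n\varphi_s(x)$. Put
$$F_j(s)=\Gamma(\theta+is)\,|(r+is)_j|^2.$$
This function decreases exponentially, while the density of $\nu$ grows
polynomially. So $F_j\in L^1(\nu)\cap L^2(\nu)$, and $H^{-1}F_j$ is continuous.
By Fubini's theorem, $x^{n+j}\Lambda^\theta_{r,r+j}(x)$ is the $j$-fold integral
from $0$ of $2\pi x^nH^{-1}F_j(x)$. As $n=2r-1$, the entries of the determinant
in \eqref{F} are therefore $2\pi H^{-1}F_{j-1}(x_k)$. Lemma 3.2 gives
$\FF\in L^2_\K$ and
\begin{equation}\label{Fhat}
\widehat\FF(s)=\Gamma_p(\alpha)^{-1}\prod_{k=1}^p\Gamma(\alpha-h+is_k).
\end{equation}
This function is bounded and has no zeros.

\punkt{4.2. Proof of Theorem 1.1.}
a) By \eqref{Xi} and \eqref{Fhat}, $|\widehat\FF|^2=\widehat\Xi_\alpha$.
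Proposition 3.4 gives $[\FF,\FF]=\Xi_\alpha$ almost everywhere, hence everywhere
by continuity. This is the required identity for $z=0$. The general case
follows by $\G$-invariance.

b) We first show that the translates $\FF_u$ span a dense subspace of $L^2$.
Their orthogonal complement $E$ is closed and $\G$-invariant. If $\psi\in E$ is
radial, then $[\FF,\psi]=0$. By Proposition 3.4,
$\widehat\FF\,\ov{\widehat\psi}=0$, so $\psi=0$. Now let $f\in E$ be arbitrary.
For each $g$, the $\K$-average of $z\mapsto f(z^{[g]})$ is a radial element of
$E$, so it vanishes. Therefore
$$\int_{\|z\|<\varepsilon}f(z^{[g]})\,d\mu(z)=0
\qquad\text{for all }g\in\G,\ 0<\varepsilon<1,$$
and $f=0$ by Lebesgue's differentiation theorem.

Thus the systems $\FF_u\in L^2$ and $\LL_\alpha(\cdot,u)\in\V_\alpha$ both span
dense subspaces, and by a) they have the same scalar products. Hence there is
a unitary operator $J$ from $L^2$ onto $\V_\alpha$ with
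$J\FF_u=\LL_\alpha(\cdot,u)$. It is intertwining, since $\G$ permutes the two
systems in the same way. Finally,
$$Jf(u)=\langle Jf,\LL_\alpha(\cdot,u)\rangle_{\V_\alpha}
=\langle f,\FF_u\rangle_{L^2}=J_\alpha f(u).$$
Since $\LL_\alpha$ is real, the conjugate system $\ov{\FF_u}$ has the same scalar
products, and it also spans a dense subspace. This proves the last assertion.
\kvadrat

{\small
\punkt{4.3. Comments.}
The choice \eqref{Fhat} of a square root of $\widehat\Xi_\alpha$, its expression
through derivatives of $\Lambda$-functions, and the construction of $J_\alpha$
from the system $\FF_u$ are Neretin's (\cite{Ner}, 11.3). The contribution of
this note is the route from Lemma 2.1 to Proposition 3.4, which makes these
steps independent of spherical harmonic analysis in rank $p$.\par}

\end{document}
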